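\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Maximal Function Proof of the Pointwise Bounds for
Choquard-Pekar Inequalities at an Isolated Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu and Taliaferro found sharp conditions on $\alpha\in(0,n)$,
$\lambda>0$, and $\sigma\ge0$ under which the nonnegative solutions
$u\in C^2(\R^n\setminus\{0\})\cap L^\lambda(\R^n)$, $n\ge3$, of
\[
 0\le-\Delta u\le(|x|^{-\alpha}*u^\lambda)u^\sigma
 \quad\text{in }B_2(0)\setminus\{0\}
\]
obey a pointwise bound at the origin. We give a short proof of their
results. Throughout the subcritical range the bound follows from one
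inequality between a maximal function and a smaller power of itself,
with no rescaling and no bootstrap. The method also gives the optimal
bound on a segment of the critical curve which they left open.
\medskip

\noindent{\it Keywords}: Choquard-Pekar inequality; isolated singularity;
pointwise bound; blow-up; maximal function.
\end{abstract}

\section{Introduction}\label{sec1}
This paper concerns the size, near the origin of $\R^n$, $n\ge3$, of
nonnegative functions
\begin{equation}\label{1.1}
 u\in C^2(\R^n\setminus\{0\})\cap L^\lambda(\R^n)
\end{equation}
which solve
\begin{equation}\label{1.2}
 0\le-\Delta u\le(|x|^{-\alpha}*u^\lambda)u^\sigma
 \quad\text{in }B_2(0)\setminus\{0\}.
\end{equation}
The exponents $\alpha\in(0,n)$, $\lambda>0$, and $\sigma\ge0$ are fixed
throughout, and the convolution is taken over $\R^n$.

The nonlinearity in \eqref{1.2} is modeled on that of the Choquard-Pekar
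equation, whose variational study goes back to Lieb \cite{Lieb}; see
\cite{MV2017} for its physical origins and a survey. Moroz and
Van Schaftingen \cite{MV2013} studied supersolutions in exterior domains.
Chen and Zhou \cite{CZ} used a bootstrap argument to classify isolated
singularities for the corresponding equation with $-\Delta+1$ in place of
$-\Delta$. The problem (\ref{1.1},\ref{1.2}) is due to Ghergu and
Taliaferro \cite{GT2016}, who asked the following.

\medskip
\noindent\textbf{Question 1.} When is there a continuous
$\varphi:(0,1)\to(0,\infty)$, called a \emph{pointwise bound}, such that
$u(x)=O(\varphi(|x|))$ as $x\to0$ for every nonnegative solution $u$ of
(\ref{1.1},\ref{1.2})? How small can $\varphi$ be?

\begin{rem}\label{rem1}
Cutting off a harmonic function outside $B_2(0)$ gives a solution which
equals $1$ near the origin and, if $\lambda<\frac n{n-2}$, one which equals
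$|x|^{2-n}$ there. So no bound can be better than
\begin{equation}\label{1.3}
 u(x)=\begin{cases}
  O(|x|^{2-n})&\text{if }\lambda<\frac n{n-2}\\
  O(1)&\text{if }\lambda\ge\frac n{n-2}
 \end{cases}
 \qquad\text{as }x\to0.
\end{equation}
As in \cite{GT2016}, a solution satisfying \eqref{1.3} is called
\emph{harmonically bounded} at $0$.
\end{rem}

The answer is governed by the function
\[
 g_\alpha(\lambda)=
 \begin{cases}
  \frac n{n-2}&\text{if }0<\lambda<\frac{n-\alpha}{n-2}\\
  \frac{2n-\alpha}{n-2}-\lambda&\text{if }\frac{n-\alpha}{n-2}\le\lambda<\frac n{n-2}\\
  \max\{0,1-\frac{\alpha-2}n\lambda\}&\text{if }\lambda\ge\frac n{n-2}.
 \end{cases}
\]
The main theorem of \cite{GT2016} covers the region below its graph.

\begin{thm}\label{thm1.1}
If $0\le\sigma<g_\alpha(\lambda)$, then every nonnegative solution $u$ of
(\ref{1.1},\ref{1.2}) is harmonically bounded at $0$. If in addition
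$\lambda\ge\frac n{n-2}$, then $u$ extends to a function in $C^1(\R^n)$.
\end{thm}

Above the graph, solutions can be arbitrarily large.

\begin{thm}\label{thm1.2}
If $\sigma>g_\alpha(\lambda)$, then for every $\varphi:(0,1)\to(0,\infty)$
some nonnegative solution $u$ of (\ref{1.1},\ref{1.2}) satisfies
$u(x)\ne O(\varphi(|x|))$ as $x\to0$.
\end{thm}

On the graph itself both behaviors occur.

\begin{thm}\label{thm1.3}
Let $\sigma=g_\alpha(\lambda)$.
\begin{enumerate}
\item[(i)] If $\lambda<\frac n{n-2}$ and $\lambda\ne\frac{n-\alpha}{n-2}$,
 then every nonnegative solution of (\ref{1.1},\ref{1.2}) is harmonically
 bounded at $0$.
\item[(ii)] If $\lambda=\frac{n-\alpha}{n-2}$, then no pointwise bound exists.
\item[(iii)] If $\alpha>2$ and $\lambda>\frac n{\alpha-2}$, then no pointwise
 bound exists.
\end{enumerate}
\end{thm}

All of this is in \cite{GT2016}, except for Theorem \ref{thm1.3}(i) on the
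segment $\frac{n-\alpha}{n-2}<\lambda<\frac n{n-2}$, which is left open
there. The remaining part of the graph, where $\lambda\ge\frac n{n-2}$ and
$\sigma=1-\frac{\alpha-2}n\lambda$, is treated neither there nor here.

Our purpose is to simplify the proofs. In \cite{GT2016}, each of the three
ranges of $\lambda$ in the definition of $g_\alpha$ has its own proof of
Theorem \ref{thm1.1}. The first is reduced to a theorem of Taliaferro
\cite{T2001} on the inequalities $0\le-\Delta u\le Cu^{n/(n-2)}$. The second
is handled by rescaling about a sequence of bad points and iterating $L^p$
estimates on shrinking balls. The third takes two further iterations.

We replace these three arguments by one. For a suitable $p$ we let
$\rho^{-n}$ be the maximal function of $(u+1)^p$. Powers of $\rho$ obey the
same upper bounds under convolution as powers of $|x|$. A single pass through
\eqref{1.2} then bounds $\rho^{-n}$ by $C\rho^{-s}$, with $s<n$, plus the
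contribution of the fundamental solution. This proves Theorem \ref{thm1.1}.

The ingredients are classical. As in \cite{GT2016}, we start from the
representation theorem of Brezis and Lions \cite{BL}. Lemma \ref{lem2.2} is
a form of Hedberg's inequality \cite{H}, which was applied to related
systems of inequalities in \cite{GT2015,GTV}. Lemma \ref{lem2.3} is the
estimate of Coifman and Rochberg \cite{CR} for powers of a maximal function.
We prove both lemmas in the form needed. The weighted supremum in
Section \ref{sec4} is a standard device, related to the doubling lemma of
\cite{PQS}. The large solutions in Section \ref{sec5} are sums of
concentrating bumps, an idea taken from \cite{GT2016}; here one family of
bumps serves for all $\lambda$.

To treat all $\lambda$ together, write $t_+=\max\{t,0\}$ and put
\begin{equation}\label{1.4}
 k=\min\Big\{n-2,\frac n\lambda\Big\},\qquad
 \tau=(k\lambda+\alpha-n)_+,\qquad b=k\sigma+\tau.
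\end{equation}
Then $g_\alpha(\lambda)=(k+2-\tau)_+/k$. Hence $b<k+2$ in
Theorem \ref{thm1.1}, $b=k+2$ in Theorem \ref{thm1.3}(i) and (ii), and
$b>k+2$ in Theorems \ref{thm1.2} and \ref{thm1.3}(iii). After the lemmas of
Section \ref{sec2}, we take up these cases in
Sections \ref{sec3}--\ref{sec5}.

We write $B=B_1(0)$, $B^*=B\setminus\{0\}$, and $\omega_n=|B|$. The letters
$C$ and $c$ denote positive constants which do not depend on the point $x$
or the radius $r$. Measures are nonnegative Borel measures, a measure on $B$
is extended by zero, and a function $w\ge0$ is identified with $w\,dy$. We set
\[
 K_\gamma\nu(x)=\int_B\frac{d\nu(y)}{|x-y|^\gamma}
 \qquad\text{and}\qquad
 M\nu(x)=\sup_{r>0}\frac{\nu(B_r(x))}{r^n}.
\]
Apart from \cite{BL} and basic properties of Newtonian potentials, we use
only the weak type inequality \cite[Theorem 7.4]{Rudin}: for every finite
measure $\nu$ on $\R^n$ and every $t>0$,
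\begin{equation}\label{1.5}
 |\{M\nu>t\}|\le C(n)\,\nu(\R^n)/t.
\end{equation}

\section{Preliminary lemmas}\label{sec2}
The first lemma puts the problem in integral form. The other two are general
facts about measures.

\begin{lem}\label{lem2.1}
Let $u$ be a nonnegative solution of (\ref{1.1},\ref{1.2}) and let
$f=-\Delta u$. Then $f\in L^1(B)$, and in $B^*$
\begin{align}
 u&=m|x|^{2-n}+c_nK_{n-2}f+h,\label{2.1}\\
 f&\le(C+K_\alpha u^\lambda)\,u^\sigma,\label{2.2}
\end{align}
where $m\ge0$, $c_n=1/(n(n-2)\omega_n)$, and $h$ is bounded and harmonic in
$B$. Moreover, $u\in L^p(B)$ for $0<p<\frac n{n-2}$, and $m=0$ if
$\lambda\ge\frac n{n-2}$.
\end{lem}

\begin{proof}
The theorem of Brezis and Lions \cite{BL} says that if $u\ge0$ is $C^2$ and
superharmonic in $B_2(0)\setminus\{0\}$, then $u,f\in L^1_{\rm loc}(B_2(0))$
and the distributional Laplacian of $-u$ in $B_2(0)$ is $f$ plus a
nonnegative multiple of $\delta_0$. This gives \eqref{2.1} with $h$ harmonic
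in $B$, and $h$ is bounded because the other terms are bounded near
$\partial B$. Since $|x|^{2-n}\in L^p_{\rm loc}(\R^n)$ exactly when
$p<\frac n{n-2}$, the last two assertions follow from \eqref{2.1},
Minkowski's integral inequality, and $u\in L^\lambda(B)$. Finally,
\eqref{2.2} holds because $u^\lambda$ is bounded on $1\le|y|\le2$ and
integrable on $|y|>2$.
\end{proof}

\begin{lem}\label{lem2.2}
Let $0<\gamma<n$, $s>0$, and $s+\gamma\ne n$. Suppose that $\nu$ is a measure
on $B$, that $x\in B$, and that for some $A,\ell>0$
\[
 \nu(B_r(x))\le Ar^n\max\{r,\ell\}^{-s}\quad\text{for all }r>0.
\]
Then $K_\gamma\nu(x)\le C(n,\gamma,s)\,A\,\ell^{-(s+\gamma-n)_+}$.
\end{lem}

\begin{proof}
We have $K_\gamma\nu(x)=\gamma\int_0^\infty\nu(B_r(x))r^{-\gamma-1}dr$. If
$s+\gamma>n$, insert the hypothesis and substitute $r=\ell t$. If
$s+\gamma<n$, insert instead $\nu(B_r(x))\le A\min\{r,2\}^{n-s}$, which holds
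because $B\subset B_2(x)$. In both cases the resulting integral converges.
\end{proof}

To a finite nonzero measure $\mu$ on $B$ we associate the function
\[
 \rho=(M\mu)^{-1/n}.
\]
For example, $\mu=\delta_0$ gives $\rho(x)=|x|$. Since
$M\mu\ge2^{-n}\mu(B)$ in $B$, the function $\rho$ is bounded in $B$. Hence an
upper bound $C\rho^{-s}$ in $B$ remains valid, with a new $C$, when $s$ is
increased. Also, $r^{-n}\mu(B_r(x))$ is at most $\rho(x)^{-n}$ and at most
$\mu(B)r^{-n}$, so
\begin{equation}\label{2.3}
 \mu(B_r(x))\le Cr^n\max\{r,\rho(x)\}^{-n}\quad\text{for all }r>0.
\end{equation}

\begin{lem}\label{lem2.3}
Let $\mu$ and $\rho$ be as above, and let $0<s<n$. At each $x\in B$ where
$\rho(x)>0$ we have
\begin{align}
 M(\rho^{-s})&\le C\rho^{-s},\label{2.4}\\
 K_\gamma(\rho^{-s})&\le C\rho^{-(s+\gamma-n)_+}
 \quad\text{if }0<\gamma<n\text{ and }s+\gamma\ne n.\label{2.5}
\end{align}
\end{lem}

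\begin{proof}
By the definition of $M$ and Lemma \ref{lem2.2}, both follow from
\begin{equation}\label{2.6}
 \int_{B_r(x)}\rho^{-s}dy\le Cr^n\max\{r,\rho(x)\}^{-s}
 \quad\text{for all }r>0.
\end{equation}
Fix $r$, put $T=\max\{r,\rho(x)\}^{-n}$, and let $\nu$ be the restriction of
$\mu$ to $B_{2r}(x)$. By \eqref{2.3}, $\mu(B_{2t}(x))\le Ct^nT$ for $t\ge r$.
If $y\in B_r(x)$, then $B_t(y)\subset B_{2\max\{r,t\}}(x)$, and therefore
\[
 \rho(y)^{-n}=M\mu(y)\le M\nu(y)+CT.
\]
Since $\nu(\R^n)\le Cr^nT$ and $a:=s/n<1$, inequality \eqref{1.5} gives
\[
 \int_{B_r(x)}(M\nu)^a\,dy
 \le Cr^n\int_0^\infty t^{a-1}\min\{1,T/t\}\,dt=Cr^nT^a.
\]
The last two displays prove \eqref{2.6}.
\end{proof}

\section{The case $b<k+2$}\label{sec3}
Since $m=0$ when $\lambda\ge\frac n{n-2}$, Theorem \ref{thm1.1} is contained
in the next result.

\begin{thm}\label{thm3.1}
Let $b<k+2$, and let $u$ and $m$ be as in Lemma \ref{lem2.1}. Then
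\begin{equation}\label{3.1}
 u\le C(1+m|x|^{2-n})\quad\text{in }B^*.
\end{equation}
If $m=0$, then $u$ extends to a function in $C^1(\R^n)$.
\end{thm}

\begin{proof}
If $\lambda\ge\frac n{n-2}$, let $p=\lambda$. Otherwise take
$p\in(\lambda,\frac n{n-2})$ close to $\frac n{n-2}$. In both cases
$u\in L^p(B)$, and $\kappa:=n/p$ is equal to $k$ or slightly larger. As
$b<k+2$, we can arrange that $\kappa\lambda+\alpha\ne n$ and that there is a
number $\beta$ with
\[
 \max\{2,\ \kappa\sigma+(\kappa\lambda+\alpha-n)_+\}<\beta<k+2.
\]
Then $2<\beta<n$, and $s:=(\beta-2)p$ satisfies $0<s<kp\le n$.

Let $\mu$ be the measure $(u+1)^p\,dy$ on $B$, and let $\rho=(M\mu)^{-1/n}$.
All pointwise inequalities below are in $B^*$. Since $u$ is continuous there
and $\mu$ is finite, we have $\omega_nu^p\le M\mu<\infty$. Thus
\begin{equation}\label{3.2}
 \rho>0\quad\text{and}\quad u\le C\rho^{-\kappa}.
\end{equation}
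By H\"older's inequality and \eqref{2.3},
\[
 \int_{B\cap B_r(x)}u^\lambda\,dy
 \le(\omega_nr^n)^{1-\lambda/p}\mu(B_r(x))^{\lambda/p}
 \le Cr^n\max\{r,\rho(x)\}^{-\kappa\lambda},
\]
so $K_\alpha u^\lambda\le C\rho^{-(\kappa\lambda+\alpha-n)_+}$ by
Lemma \ref{lem2.2}. Together with \eqref{2.2} and \eqref{3.2}, this gives
$f\le C\rho^{-\beta}$. Hence \eqref{2.1} and \eqref{2.5} yield
$u+1\le m|x|^{2-n}+C\rho^{2-\beta}$, so that
\[
 (u+1)^p\le Cm^p|x|^{-(n-2)p}+C\rho^{-s}.
\]

Now take maximal functions. By \eqref{2.4}, $M$ increases the last term by at
most a constant factor. The same holds for the first term on the right:
either $m=0$, or $(n-2)p<n$ and \eqref{2.4} applies to the measure
$\delta_0$. Since $s<n$, we obtain
\[
 \rho^{-n}=M\mu\le Cm^p|x|^{-(n-2)p}+C\rho^{-s}
 \le Cm^p|x|^{-(n-2)p}+\tfrac12\rho^{-n}+C.
\]
Because $\rho^{-n}$ is finite, we may subtract $\frac12\rho^{-n}$. Then
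\eqref{3.1} follows from $u^p\le C\rho^{-n}$.

If $m=0$, then $u$ is bounded in $B^*$, and so is $f$ by \eqref{2.2}. The
Newtonian potential of a bounded function on $B$ is $C^1$
\cite[Lemma 4.1]{GiT}, so \eqref{2.1} provides the extension.
\end{proof}

\section{The case $b=k+2$}\label{sec4}
Here we prove Theorem \ref{thm1.3}(i). The gain in the exponent is no longer
available. In its place we use a small constant, which comes from the
integrability of $f$.

\begin{thm}\label{thm4.1}
Let $\lambda<\frac n{n-2}$, $\lambda\ne\frac{n-\alpha}{n-2}$, and $b=k+2$.
Then every nonnegative solution $u$ of (\ref{1.1},\ref{1.2}) satisfies
$u\le C|x|^{2-n}$ in $B^*$.
\end{thm}

\begin{proof}
We have $k=n-2$, $k\lambda<n$, $k\lambda+\alpha\ne n$, and
$k\sigma=n-\tau>0$. This time let $\mu=\delta_0+f\,dy$ on $B$, and again let
$\rho=(M\mu)^{-1/n}$. Then $\rho>0$ in $B^*$, because $f$ is continuous
there. By \eqref{2.1}, \eqref{2.3}, and Lemma \ref{lem2.2}, and then by
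\eqref{2.2} and \eqref{2.5},
\begin{equation}\label{4.1}
 u\le C\rho^{-k}\quad\text{and}\quad f\le C\rho^{-\tau}u^\sigma
 \quad\text{in }B^*.
\end{equation}

Given $\varepsilon>0$, choose a ball $D\subset B$ centered at $0$ with
$\int_Df\le\varepsilon^n$. For $x\in B^*$ and $r>0$,
\[
 \int_{D\cap B_r(x)}f\,dy\le\min\{\varepsilon^n,r^n\rho(x)^{-n}\}
 =\varepsilon^nr^n\max\{r,\varepsilon\rho(x)\}^{-n}.
\]
By Lemma \ref{lem2.2}, $D$ contributes at most $C\varepsilon^2\rho^{-k}$ to
$K_{n-2}f$. Since $f$ is bounded on $B\setminus D$, \eqref{2.1} gives
$u\le C\varepsilon^2\rho^{-k}+C_\varepsilon|x|^{-k}$, where only the constant
marked with $\varepsilon$ depends on $\varepsilon$. By \eqref{4.1} and
Young's inequality,
\begin{equation}\label{4.2}
 f\le C\varepsilon^{2\sigma}\rho^{-n}+C_\varepsilon\rho^{-\tau}|x|^{\tau-n}
 \le C\varepsilon^{2\sigma}M\mu+C_\varepsilon|x|^{-n}
 \quad\text{in }B^*.
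\end{equation}

For $\eta\in(0,1)$ let $d(x)=|x|-\eta$ and
$S=\sup_{\eta<|x|<1}d(x)^nf(x)$, which is finite. Let $\eta<|x|<1$. The balls
$B_r(x)$ with $r\le d(x)/2$ miss the origin, and $d\ge d(x)/2$ on them. For
larger balls we use $\mu(B_r(x))\le\mu(B)$. This shows that
\begin{equation}\label{4.3}
 d(x)^nM\mu(x)\le2^n(\omega_nS+\mu(B)).
\end{equation}
Multiplying \eqref{4.2} by $d^n$, we get
$S\le C\varepsilon^{2\sigma}(S+1)+C_\varepsilon$, with constants independent
of $\eta$. Fix $\varepsilon$ so that $C\varepsilon^{2\sigma}\le\frac12$. Then
$S$ is bounded independently of $\eta$. Letting $\eta\to0$ in \eqref{4.3}
gives $\rho^{-n}\le C|x|^{-n}$, and \eqref{4.1} completes the proof.
\end{proof}

\section{The case $b>k+2$ and the corner point}\label{sec5}
Theorem \ref{thm1.2} and parts (ii) and (iii) of Theorem \ref{thm1.3} follow
from one construction.

\begin{thm}\label{thm5.1}
Assume that either
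\[
 \text{\rm(a)}\ \ b>k+2,\qquad\text{or}\qquad
 \text{\rm(b)}\ \ \lambda=\tfrac{n-\alpha}{n-2}\ \text{ and }\
 \sigma=\tfrac n{n-2}.
\]
Then for every $\varphi:(0,1)\to(0,\infty)$ some nonnegative solution $u$ of
(\ref{1.1},\ref{1.2}) satisfies $u(x)\ne O(\varphi(|x|))$ as $x\to0$.
\end{thm}

\begin{proof}
Let $W=|x|^{2-n}*\psi$, where $\psi\in C_c^\infty(B)$ is radial and
nonnegative with integral $1$. Then $W$ is smooth, positive, and
superharmonic, and $W=|x|^{2-n}$ for $|x|\ge1$. Put $\delta=1$ in case (a)
and $\delta=1/(\lambda+\sigma)$ in case (b). For $0<r<\frac14$ define
\[
 w_r(x)=L^{-\delta}r^{-k}W(x/r),\quad\text{where }L=\log(1/r).
\]
The support of $\Delta w_r$ lies in $B_r(0)$, and since $k\le n-2$,
\begin{equation}\label{5.1}
 w_r(x)\le CL^{-\delta}(r+|x|)^{-k}\quad\text{in }\R^n.
\end{equation}
Hence $\int_{B_4(0)}w_r^\lambda$ is at most $CL^{-\delta\lambda}$ if
$k\lambda<n$. If $k\lambda=n$, then $\lambda>1$ and $\delta=1$, and the
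integral is at most $CL^{1-\lambda}$. Therefore
\begin{equation}\label{5.2}
 \|w_r\|_{L^\lambda(B_4(0))}\to0\quad\text{and}\quad w_r(0)\to\infty
 \quad\text{as }r\to0.
\end{equation}

We claim that for all small $r$,
\begin{equation}\label{5.3}
 -\Delta w_r\le(K_\alpha w_r^\lambda)\,w_r^\sigma\quad\text{in }B_r(0).
\end{equation}
In this ball $-\Delta w_r\le CL^{-\delta}r^{-k-2}$ and
$w_r\ge cL^{-\delta}r^{-k}$. If $k\lambda+\alpha>n$, integration over
$B_r(0)$ gives $K_\alpha w_r^\lambda\ge cL^{-\delta\lambda}r^{-\tau}$ there.
If $k\lambda+\alpha\le n$, then $k=n-2$ and $\tau=0$, and integration over
$B\setminus B_r(0)$ gives
\[
 K_\alpha w_r^\lambda\ge cL^{-\delta\lambda}
 \int_{r<|y|<1}|y|^{-k\lambda-\alpha}dy\ge cL^{-\delta\lambda}.
\]
In case (b) we have $k\lambda+\alpha=n$, so the last bound improves by a
factor $L$. Thus the right side of \eqref{5.3} is at least
$cL^{-\delta(\lambda+\sigma)}r^{-b}$ in case (a), and at least $cr^{-k-2}$ in
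case (b). Both exceed $CL^{-\delta}r^{-k-2}$ for small $r$, which proves the
claim.

Take points $x_j$ with $|x_j|=4^{-j}$, $j\ge1$. By \eqref{5.2} we can choose
$r_j<|x_j|/4$ so small that \eqref{5.3} holds for $r=r_j$ and
\[
 (\log(1/r_j))^{-\delta}<2^{-j},\qquad
 \|w_{r_j}\|_{L^\lambda(B_4(0))}<2^{-j},\qquad
 w_{r_j}(0)>j\varphi(|x_j|).
\]
Let $u_j(x)=w_{r_j}(x-x_j)$ and $u=\chi\sum_ju_j$, where
$\chi\in C_c^\infty(B_3(0))$ is nonnegative and equals $1$ in $B_2(0)$. Near
any point other than $0$, all but finitely many $u_j$ are harmonic and, by
\eqref{5.1}, bounded by $C2^{-j}$. So $u\in C^\infty(\R^n\setminus\{0\})$ and
the series can be differentiated termwise. Also $u\in L^\lambda(\R^n)$, by
the triangle inequality if $\lambda\ge1$ and by the subadditivity of
$t^\lambda$ if $\lambda<1$.

The balls $B_{r_j}(x_j)$ are disjoint, and $\Delta u=0$ at the points of
$B_2(0)\setminus\{0\}$ outside them. Since $u\ge u_j$ on $B_1(x_j)$,
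\eqref{5.3} gives
\[
 0\le-\Delta u=-\Delta u_j\le(|x|^{-\alpha}*u^\lambda)u^\sigma
 \quad\text{in }B_{r_j}(x_j).
\]
Thus $u$ solves (\ref{1.1},\ref{1.2}), and $u(x_j)>j\varphi(|x_j|)$ for every
$j$.
\end{proof}

\end{document}
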